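\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bomega}{{\boldsymbol\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Generic doublings by conformal correction]{Generic minimal doublings by local gluing and a conformal correction}
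\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu and Stern proved that, for a generic metric on a closed $3$-manifold, each two-sided embedded minimal surface of index one is a multiplicity two limit of embedded minimal surfaces whose genus tends to infinity. Their proof rests on the doubling theorem of Kapouleas--McGrath and on a quantitative nondegeneracy estimate for a Coulomb-type energy.

We give a short, self-contained proof that uses neither. The minimal surface equation is solved only on the individual necks, where there is no obstruction, and the remaining error is absorbed by an explicit conformal change of the metric. We also recover the asymptotics of the area and the limiting distribution of the necks.
\end{abstract}

\maketitle

\section{Introduction}

Min-max theory produces infinitely many minimal surfaces in every closed Riemannian $3$-manifold \cite{MN17,IMN18,Son23}, but it says little about their shape. Gluing constructions give precise shapes, usually under strong assumptions on the ambient space. One of them is Kapouleas's \emph{doubling} \cite{KY10,Kap17}, which joins two copies of a minimal surface by many small catenoids. Kapouleas and McGrath \cite{KM23} proved a general theorem that turns suitable families of singular Jacobi fields into minimal doublings. Chu and Stern \cite{CS25} constructed such families variationally and obtained the following result, of which we give a new proof.

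\begin{thm}[{\cite[Theorem 1.1]{CS25}}]\label{thm:main}
On a closed $3$-manifold $N$, a $C^\infty$-generic metric has the following property. If $\Sigma\subset N$ is any two-sided embedded minimal surface of Morse index one, then there are embedded minimal surfaces $M_m\subset N$, with genus tending to infinity, that converge to $2\Sigma$ as varifolds.
\end{thm}

Here generic means comeager in the space $\Gamma$ of smooth metrics. Surfaces in $N$ are closed and connected. They need not be orientable, and ``genus tending to infinity'' means that the Euler characteristic tends to $-\infty$.

Our argument also gives the two companion results of \cite{CS25}. The first involves the first Almgren--Pitts width $\omega_1(N,g)$.

\begin{cor}\label{cor:width}
For generic $g$, there are embedded minimal surfaces in $(N,g)$ of arbitrarily large genus and area below $2\omega_1(N,g)$.
\end{cor}

For the second, let $G$ be the Green's function of the Jacobi operator $J=-\Delta-V$ of $\Sigma$, where $V=|A|^2+\Ric(\nu,\nu)$. Put $\cE(\mu)=\iint G\,d\mu\,d\mu$, and let $\cI$ be the infimum of $\cE$ over probability measures on $\Sigma$. A minimizer is called an \emph{equilibrium measure}.

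\begin{thm}\label{thm:asymp}
For generic $g$, the surfaces in Theorem \ref{thm:main} can be chosen so that:
\begin{enumerate}
\item $M_m$ consists of two graphs over $\Sigma$ joined by $n_m$ nearly catenoidal necks, at points $p^m_1,\dots,p^m_{n_m}$ (see Definition \ref{def:doubling});
\item $\area(M_m)<2\area(\Sigma)$, and $n_m^{-1}\log(2\area(\Sigma)-\area(M_m))\to4\pi\cI$;
\item $n_m^{-1}\sum_i\delta_{p_i^m}$ converges weakly to an equilibrium measure.
\end{enumerate}
\end{thm}

\subsection{Main ideas: doubling in a nearby metric}
To prove a generic statement, it is enough to build the doubling in \emph{some} metric close to the given one. A Baire argument of a few lines reduces Theorem \ref{thm:main} to the following.

\begin{thm}\label{thm:perturb}
Let $\Sigma$ be a two-sided, nondegenerate, embedded minimal surface of index one in a closed $3$-manifold $(N,g)$, and let $k\in\mathbb N$. For every large $n$ there are $\rho_n\in C^\infty(N)$ and an embedded surface $M_n$, minimal for $e^{2\rho_n}g$, with $\chi(M_n)=2\chi(\Sigma)-2n$. As $n\to\infty$, we have $\|\rho_n\|_{C^k}\to0$ and $M_n\to2\Sigma$ as varifolds.
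\end{thm}

As in \cite{Kap17,KM23,CS25}, the two sheets are modeled on the graphs of $\pm\varphi$, where $\varphi$ is a Jacobi field with logarithmic poles at the necks. Their separation is at least of the order of the smallest neck size $\eps$. A conformal factor $\rho$ changes mean curvature by twice its normal derivative. If the sheets have mean curvatures $H_\pm$, we therefore expect to cancel both at once at the cost of $\partial_\nu^2\rho\approx (H_--H_+)/\eps$. So an error of size $\eps^{3/2}$, supported far from the necks, can be absorbed by a perturbation that is small in every $C^k$.

It thus suffices to solve the minimal surface equation near each neck separately, \emph{with no prescribed boundary values}, and then to cut off the solution. The linearized operator of this local problem has an elementary right inverse, so the contraction principle applies. There is no cokernel to compensate for, no family of configurations, and no linear theory on the glued surface.

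\subsection{Main ideas: the interaction energy}
We find $\varphi$ by minimizing the energy introduced in \cite{CS25}. Because we need only one critical point, its Hessian plays no role. Because we gain a power of $\eps$, we can afford to lose powers of $\log(1/\eps)$. Estimates of this quality follow from a single observation: each charge sits at a minimum of the potential created by the others.

\subsection{Discussion and earlier work}
The energy, its relation to the matching conditions of \cite{KM23}, and the idea of minimizing it are due to Chu and Stern. So are the insertion of a new charge in Step 1 of Proposition \ref{prop:config} and the use of the index in Step 5. The separation argument in Step 3 adapts an unpublished argument of Lieb; see \cite[Section 5.1]{RNS15}. Lemma \ref{lem:linear} is a standard Fourier argument, of the kind used in \cite{MP01}. The Baire argument follows the pattern of Irie--Marques--Neves \cite{IMN18}.

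The closest precedent for our gluing is the work of De Lellis, Hirsch and Spolaor \cite{DHS25}, and its sequel with Lihn \cite{DHLS26}. They insert catenoidal necks between two sheets and then alter the metric to restore minimality, in order to build singular stationary varifolds. In \cite{DHLS26} the necks are exact, reflection-symmetric Euclidean minimal hypersurfaces of dimension at least three, and the result is immersed. Here the necks lie in an arbitrary metric, and the surface must be embedded.

Besides standard elliptic theory, the proof of Theorem \ref{thm:main} uses only Hadamard's expansion of the Green's function and White's bumpy metrics theorem. No result of \cite{CS25} or \cite{KM23} is used. Those papers also give criteria for doubling in a \emph{fixed} metric, which our method does not address.

\subsection{Organization}
In Section \ref{sect:energy} we construct $\varphi$, and in Section \ref{sect:neck} the necks. Theorem \ref{thm:perturb} is proved in Section \ref{sect:glue}. The proof of Theorem \ref{thm:main} is completed in Section \ref{sect:baire}. The rest of Section \ref{sect:proofs} is needed only for Theorem \ref{thm:asymp} and Corollary \ref{cor:width}.

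\section{Minimizers for the interaction energy}\label{sect:energy}

In Sections \ref{sect:energy}--\ref{sect:glue} we fix $g,\Sigma,k$ as in Theorem \ref{thm:perturb}, so that $\lambda_1(J)<0<\lambda_2(J)$, and we take $n$ large. The constants $c,C>0$ depend only on $g$, $\Sigma$ and the number of derivatives involved.

\subsection{The Green's function}
The kernel $G$ of $J^{-1}$ is symmetric and smooth off the diagonal. Let $d$ be the distance on $\Sigma$. Hadamard's parametrix construction (see \cite[Section 17.4]{Hor85}) gives, near the diagonal,
\begin{equation}\label{eq:hadamard}
G=-\tfrac1{2\pi}U_1\log d+U_2,\qquad U_1,U_2\text{ smooth},\quad U_1=1+O(d^2).
\end{equation}
In particular $G+\frac1{2\pi}\log d$ is bounded, $G\ge -C$, and $|\nabla^jG|\le Cd^{-j}$ for $j\ge1$. Set $R(p)=U_2(p,p)$. The function $G+\frac1{2\pi}\log d$ is symmetric and agrees with $U_2$ to first order on the diagonal. Hence $U_2(p,\cdot)$ has gradient $\frac12\nabla R(p)$ at $p$.

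Let $\xi>0$ be a first eigenfunction of $J$. Then $\int G(p,\cdot)\xi=\xi(p)/\lambda_1\le-c$ for all $p$. It follows that
\begin{equation}\label{eq:negative}
\min_\Sigma\sum_ja_jG(p_j,\cdot)\le-c\sum_ja_j\qquad\text{for all }p_j\in\Sigma,\ a_j\ge0.
\end{equation}

\subsection{Existence and properties of minimizers}
For $\bp\in\Sigma^n$ and $\bomega\in[0,1]^n$ with $\sum\omega_i^2=1$, define
\[
\cH(\bp,\bomega)=\sum_{i\ne j}\omega_i\omega_jG(p_i,p_j)+\sum_i\omega_i^2\Big(R(p_i)-\frac1{2\pi}\log\omega_i\Big)\in(-\infty,\infty],
\]
where terms containing a zero weight are omitted. Up to an additive constant, this is the energy of \cite{CS25} restricted to unit weight vectors. It is lower semicontinuous on a compact space, so it attains its finite minimum $\alpha_n$. Fix a minimizer $(\bp,\bomega)$ and put
\begin{gather*}
\tau_i=2e^{2\pi\alpha_n}\omega_i,\qquad \varphi=-2\pi\sum_i\tau_iG(p_i,\cdot),\\
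\eps=\min_i\tau_i,\qquad \ell=\log(1/\eps),\qquad\delta=e^{-\sqrt\ell}.
\end{gather*}
We write $X\lesssim Y$ for $X\le C\ell^CY$. We will see that $\ell\to\infty$ with $n$. The gluing radius $\delta$ is chosen so that $\ell^C\delta\to0$ and $\delta^{-C}\eps^\beta\to0$ for all $C,\beta>0$.

\begin{prop}\label{prop:config}
We have $\eps>0$, and the following hold for large $n$.
\begin{enumerate}
\item $n\eps\le\sum_i\tau_i\le C\ell\eps$. In particular, $n\le C\ell$.
\item $d(p_i,p_j)\ge c\ell^{-1/2}$ for $i\ne j$.
\item In normal coordinates $x$ at $p_i$, write $\varphi=\tau_i\big(\log(2|x|/\tau_i)+\psi_i\big)$. Then $|x|^j|D^j\psi_i|\lesssim|x|^2$ for $\tau_i/4\le|x|\le4\delta$ and each $j\ge0$.
\item $\varphi\ge c\eps$ on $\Omega_0=\Sigma\setminus\bigcup_iB_{\tau_i}(p_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: The Euler--Lagrange equations.} Suppose that $\omega_i=0$. By \eqref{eq:negative}, we may move $p_i$ to a point where $\phi=\sum_j\omega_jG(p_j,\cdot)$ is negative. Replacing $\bomega$ by $\sqrt{1-\sigma^2}\,\bomega+\sigma e_i$ then changes $\cH$ by $2\sigma\phi(p_i)+O(\sigma^2|\log\sigma|)$. This is negative for small $\sigma>0$, a contradiction. So all weights are positive, and the points are distinct because $\alpha_n<\infty$.

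The Lagrange multiplier rule now gives
\[
\sum_{j\ne i}\omega_jG(p_i,p_j)+\omega_i\Big(R(p_i)-\frac1{2\pi}\log\omega_i\Big)=\lambda\omega_i .
\]
Multiplying by $\omega_i$ and summing shows that $\lambda=\alpha_n$. In terms of $\tau_i$, this reads
\begin{equation}\label{eq:balance}
\sum_{j\ne i}\tau_jG(p_i,p_j)+\tau_iR(p_i)=\frac{\tau_i}{2\pi}\log\frac{\tau_i}2 .
\end{equation}
Varying $p_i$ alone shows that
\begin{equation}\label{eq:fi}
p_i\text{ is a global minimum point of }\ f_i:=\sum_{j\ne i}\tau_jG(p_j,\cdot)+\frac{\tau_i}2R .
\end{equation}

\emph{Step 2: The weights.} Let $T=\sum\tau_j\ge n\eps$, and choose $i$ with $\tau_i=\eps$. By \eqref{eq:balance}, \eqref{eq:fi} and \eqref{eq:negative},
\[
-\frac{\ell\eps}{2\pi}-C\eps\le f_i(p_i)=\min f_i\le-c(T-\eps)+C\eps .
\]
Thus $cn\le cT/\eps\le\ell+C$, which gives (1).

\emph{Step 3: Separation.} Fix $i\ne j$ and put $w=f_i-\tau_jG(p_j,\cdot)$. Then $w\ge-CT$, and $|Jw|\le CT$ wherever $w$ is finite. Also $w(p_i)\le CT$, by \eqref{eq:fi} and \eqref{eq:negative}.

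Let $K$ be a large constant and $\sigma=(\eps/KT)^{1/2}$. By (1), $\sigma$ is small and $\sigma\ge c\ell^{-1/2}$, so we may assume that $p_i\in B_\sigma(p_j)$. Let $y$ minimize $w-KTd(p_j,\cdot)^2$ on the closure of this ball. Then
\[
w(y)\le w(p_i)+KT\sigma^2=w(p_i)+\eps .
\]
Hence $|w(y)|\le CT$, and so $|\Delta w(y)|\le CT$, with $C$ independent of $K$. Since $\Delta d(p_j,\cdot)^2\ge1$ on the ball, $y$ cannot be an interior point once $K>C$. Thus $d(p_j,y)=\sigma$. Now $f_i(p_i)\le f_i(y)$ gives
\[
\tau_j\big(G(p_j,p_i)-G(p_j,y)\big)\le w(y)-w(p_i)\le\eps\le\tau_j .
\]
Therefore $\log(\sigma/d(p_i,p_j))\le C$, which proves (2).

\emph{Step 4: Matching.} By \eqref{eq:hadamard}, (1) and (2), on $B_{4\delta}(p_i)$ the function $\psi_i$ is the sum of $(U_1(p_i,x)-1)\log|x|$ and a smooth function whose derivatives of each positive order are $\lesssim1$. The smooth function vanishes at $0$ by \eqref{eq:balance}. Its gradient there is $-2\pi\tau_i^{-1}\nabla f_i(p_i)=0$. Since $|\log|x||\le C\ell$ in the stated range, (3) follows.

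\emph{Step 5: Positivity.} By (3), $\varphi\ge\eps/2$ on $\partial\Omega_0$. The functions $\max(\varphi,0)$ and $\max(-\varphi,0)1_{\Omega_0}$ are Lipschitz and vanish near the poles, and their product is zero. Testing $J\varphi=0$ against each of them shows that the quadratic form of $J$ vanishes on their span. The first function is nonzero and $\lambda_2>0$, so the second must be zero. Thus $\varphi\ge0$ on $\Omega_0$, and there
\[
\dv\big(\xi^2\nabla(\varphi/\xi)\big)=\lambda_1\xi\varphi\le0 .
\]
The minimum principle for $\varphi/\xi$ gives (4).
\end{proof}

\section{Construction of the necks}\label{sect:neck}

Fix $i$ and write $\tau=\tau_i$, so that $\eps\le\tau\le C\ell\eps$. All estimates in this section are uniform in $i$.

\subsection{Coordinates and mean curvature}
Let $z$ be the signed distance to $\Sigma$, so that $g=g_z+dz^2$ near $\Sigma$. Minimality and the second variation formula give
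\begin{equation}\label{eq:divz}
\dv\partial_z=-Vz+O(z^2).
\end{equation}
Let $\theta$ be the polar angle of the normal coordinates $x$ at $p_i$. We use $\varphi$ itself as the radial coordinate, setting
\[
t=\varphi/\tau,\qquad s=z/\tau,\qquad r=\tfrac\tau2e^t,\qquad S=\log(2\delta/\tau)\le\ell .
\]
Then $\log r=\log|x|+\psi_i$. By Proposition \ref{prop:config}(3), $(t,\theta)$ are coordinates on an annulus $\{0\le t\le S+1\}$ around $p_i$. We work over this annulus, with $|s|\le S$. We write $f=\tO(w)$ if $f$ and each of its derivatives in $(t,\theta,s)$ are $\lesssim w$ in absolute value. For example, $\log|x|=\log r+\tO(r^2)$ and $z=\tO(\tau)=\tO(r)$.

Write $g=r^2h+\tau^2ds^2$, where $h=r^{-2}g_z$ is a family of metrics in the variables $(t,\theta)$. Let $h_0=dt^2+d\theta^2$ and $\kappa=\tau^{-1}r^2\dv\partial_z$. In the coordinates $x$, the metric $g_z$ is the Euclidean metric, plus $z$ times a constant tensor, plus $O(|x|^2+z^2)$. A constant tensor is invariant under $x\mapsto-x$. Hence
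\begin{equation}\label{eq:h}
h=h_0+\tau sB(\theta)+\tO(r^2),\qquad\partial_sh=\tO(\tau),
\end{equation}
where the coefficients of $B$ are bounded, smooth and $\pi$-periodic. At $s=0$ we have $\Delta_h=r^2\Delta_\Sigma$. So \eqref{eq:divz} and the equation $J\varphi=0$ give
\begin{equation}\label{eq:kappa}
\kappa=-r^2Vs+\tO(\tau r^2),\qquad\Delta_ht=-r^2Vt+\tO(\tau).
\end{equation}

For a function $F(t,\theta,s)$, let $dF$ denote its differential in $(t,\theta)$, and put
\[
q=\tau^2/r^2=4e^{-2t},\qquad W^2=\tau^2|\nabla F|_g^2=F_s^2+q|dF|_h^2 .
\]
The mean curvature $H=\dv(\nabla F/|\nabla F|)$ of a level set of $F$ satisfies
\[
\tau^{-1}r^2H=\dv_h(\nabla^hF/W)+q^{-1}\partial_s(F_s/W)+\kappa F_s/W .
\]
When the middle term is expanded, the large factor $q^{-1}$ cancels:
\begin{equation}\label{eq:H}
\frac{r^2}\tau H=\dv_h\frac{\nabla^hF}W+\frac{F_{ss}|dF|_h^2-\frac12F_s\,\partial_s|dF|_h^2}{W^3}+\frac{\kappa F_s}W .
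\end{equation}

Given a small function $v(s,\theta)$ on $Z=[-S,S]\times\mathbb S^1$, take
\[
F=t-\log(2\cosh s)-v(s,\theta),\qquad K_v=\{F=0\}.
\]
On $K_v$ we have $r=\bar re^v$, where $\bar r:=\tau\cosh s\le2\delta$. Thus $K_0$ is the model catenoid. Let $\cN(v)$ be the value of \eqref{eq:H} on $K_v$, as a function on $Z$. Define $E$, $L$ and $Q$ by
\[
E=\cN(0),\qquad L=\partial_s^2+\partial_\theta^2+2\sech^2s,\qquad\cN(v)=E-Lv+Q(v).
\]
Let $E^\pm(s,\theta)=\frac12(E(s,\theta)\pm E(s,\theta+\pi))$, and let $\|\cdot\|_j$ be the norm of $C^{j,1/2}(Z)$.

\begin{lem}\label{lem:error}
\begin{enumerate}
\item If $\|v/\bar r\|_{k+3}+\|v'/\bar r\|_{k+3}\lesssim1$, then
\[
\|(Q(v)-Q(v'))/\bar r\|_{k+1}\lesssim\|v-v'\|_{k+3}.
\]
\item $E^+=\tO(\tau)$ and $E^-=\tO(\tau^{1/2}\bar r)$.
\end{enumerate}
\end{lem}

\begin{proof}
On $K_v$ we have $q=e^{-2v}\sech^2s$ and $F_s=-\tanh s-v_s$. So \eqref{eq:H} has the form
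\[
\cN(v)=\cF\big(\tanh s,\ j^2v,\ \gamma|_{K_v}\big),\qquad\gamma=(h-h_0,\,\partial h,\,\kappa),
\]
where $j^2v=(v,Dv,D^2v)$ and $\cF$ is a universal function. It is smooth for $\tanh s\in[-1,1]$ and small $j^2v$ and $\gamma$, because $W$ is then close to $1$.

Suppose first that $\gamma=0$. Modulo terms quadratic in $j^2v$, the first two terms of \eqref{eq:H} are $qW^{-3}-v_{\theta\theta}$ and $-(\sech^2s+v_{ss})W^{-3}$. Their sum is $-Lv$, again modulo quadratic terms. In general, $\gamma=\tO(r)$ by \eqref{eq:h} and \eqref{eq:kappa}. Thus, under the hypothesis of (1), the linearization of $\cN$ along the segment from $v$ to $v'$ differs from $-L$ by a second order operator whose coefficients, divided by $\bar r$, have $C^{k+1,1/2}$ norm $\lesssim1$. This proves (1).

For (2), take $v=0$ and put $\beta=|dt|_h^2$. By \eqref{eq:h}, we have $q(\beta-1)=\tO(\tau)$ and $\partial_s\beta=\tO(\tau)$. Hence, along $K_0$,
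\[
W=1+\tO(\tau),\qquad d(W^2)=-2q\,dt+\tO(\tau),\qquad F_{ss}=-q .
\]
Up to $\tO(\tau)$, the three terms of \eqref{eq:H} are therefore $\Delta_ht+q\beta$, $-q\beta$ and $-\kappa\tanh s$. By \eqref{eq:kappa},
\[
E=\bar r^2V\,\big(s\tanh s-\log(2\cosh s)\big)+\tO(\tau).
\]
The bracket is $\tO(\sech^2s)=\tO(\tau^2/\bar r^2)$. So $E$, and with it $E^\pm$, is $\tO(\tau)$.

Next, replace $(h,\kappa)$ by $(h_0+\tau sB(\theta),0)$ in the formula for $E$. This changes $\gamma$, and hence $E$, by $\tO(\bar r^2)$, and the resulting function is $\pi$-periodic in $\theta$. So we also have $E^-=\tO(\bar r^2)$. Finally, $\min(\tau,\bar r^2)\le\tau^{1/2}\bar r$.
\end{proof}

\subsection{The linear problem}

\begin{lem}\label{lem:linear}
There is a linear map $P:C^{k+1,1/2}(Z)\to C^{k+3,1/2}(Z)$ with $LPf=f$ and
\[
\|(Pf)/w\|_{k+3}\le CS^2\|f/w\|_{k+1}.
\]
The estimate holds with $w=\cosh s$ for all $f$, and with $w=1$ for $f$ that are $\pi$-periodic in $\theta$.
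\end{lem}

\begin{proof}
Normalize so that $|f|\le w$. For each Fourier mode we must solve
\[
u_m''-(m^2-2\sech^2s)u_m=f_m,\qquad|f_m|\le w.
\]
For $|m|\ge2$, impose $u_m(\pm S)=0$. Both weights satisfy $-w''+(m^2-2\sech^2s)w\ge(m^2-3)w$. The maximum principle then gives $|u_m|\le w/(m^2-3)$, which is summable in $m$.

For $|m|\le1$, impose $u_m(0)=u_m'(0)=0$ and use variation of constants. For $m=0$, the homogeneous solutions are $\tanh s$ and $s\tanh s-1$, so
\[
|u_0(s)|\le CS\int_0^{|s|}w\le CS^2w(s).
\]
For $m=\pm1$, they are $\sech s$ and $\sinh s+s\sech s$, so
\[
|u_m(s)|\le C\cosh s\int_0^{|s|}\frac{w(\sigma)}{\cosh\sigma}\,d\sigma .
\]
This is at most $CSw(s)$ if $w=\cosh s$. If $f$ is $\pi$-periodic, these two modes are absent.

Thus $Pf=\sum u_me^{im\theta}$ converges uniformly, solves $LPf=f$ weakly, and satisfies $|Pf|\le CS^2w$. Its boundary values are trigonometric polynomials of degree at most one, so all their norms obey the same bound. Interior and boundary Schauder estimates on bands of unit length complete the proof.
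\end{proof}

\subsection{The nonlinear problem}

\begin{prop}\label{prop:neck}
There is a function $v$ with $\|v\|_{k+3}\lesssim\tau^{1/2}$, smooth in the interior of $Z$, such that $K_v$ is minimal in $(N,g)$.
\end{prop}

\begin{proof}
Put $v_0=PE^+$. Since $E^+$ is $\pi$-periodic, $\|v_0\|_{k+3}\lesssim\tau$, and so $\|v_0/\bar r\|_{k+3}\lesssim1$. On the ball $\|u/\bar r\|_{k+3}\le1$, consider the map
\[
\Phi(u)=P\big(E^-+Q(v_0+u)\big).
\]
We apply Lemmas \ref{lem:error} and \ref{lem:linear}, recalling that $Q(0)=0$ and $\bar r=\tau\cosh s\le2\delta$. They give $\|\Phi(0)/\bar r\|_{k+3}\lesssim\tau^{1/2}$ and
\[
\|(\Phi(u)-\Phi(u'))/\bar r\|_{k+3}\lesssim\|u-u'\|_{k+3}\le C\delta\,\|(u-u')/\bar r\|_{k+3}.
\]
Since $\ell^C\delta\to0$, the map $\Phi$ is a contraction of the ball for large $n$. Its fixed point satisfies $\|u/\bar r\|_{k+3}\lesssim\tau^{1/2}$. Then $v=v_0+u$ solves $Lv=E+Q(v)$, that is, $\cN(v)=0$. Smoothness follows from elliptic regularity.
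\end{proof}

Since $h-h_0$ and $\|v\|_1$ tend to zero, the metric induced on $K_v$ is
\begin{equation}\label{eq:induced}
(1+o(1))\,\bar r^2(ds^2+d\theta^2).
\end{equation}

\section{Proof of Theorem \ref{thm:perturb}}\label{sect:glue}

\subsection{Gluing}
For each $i$, in the notation of Section \ref{sect:neck}, let $D_i'\subset D_i$ be the open disks around $p_i$ bounded by the curves $t=S-3$ and $t=S$. The closures of the $D_i$ are disjoint, by Proposition \ref{prop:config}(2). Let $\eta(s)$ be a cutoff, with bounded derivatives, that equals $1$ for $|s|\le S-2$ and $0$ for $|s|\ge S-1$. Define $M=M_n$ by
\[
\begin{cases}
z=\pm\varphi&\text{over }\Sigma\setminus\bigcup_iD_i,\\
t=\eta\,\big(\log(2\cosh s)+v\big)+(1-\eta)|s|,\quad |s|<S,&\text{over each }D_i .
\end{cases}
\]
The two descriptions fit together smoothly, because $t=|s|$ means $|z|=\varphi$. The sheets $z=\pm\varphi$ are disjoint by Proposition \ref{prop:config}(4), and each neck is a graph over $(s,\theta)$. Hence $M$ is a connected embedded surface with $\chi(M)=2\chi(\Sigma)-2n$. It is minimal over a neighborhood of each $\overline{D_i'}$.

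Let $\Omega=\Sigma\setminus\bigcup_iD_i'$. We write $O^*(\eps^\beta)$ for a number, or a function on $\Omega$, whose size or $C^k$ norm is at most $C\delta^{-C}\eps^\beta$.

The part of a neck lying over $\Omega$ has $|s|\ge S-4$. There $e^{-2|s|}\le C\tau^2/\delta^2$, so the neck is given by $t=|s|$ up to an error $\lesssim\tau^{1/2}$ in $C^{k+3}$. We solve for $z=\tau s$ by the implicit function theorem. This shows that, over $\Omega$, the surface $M$ consists of two smooth graphs $z=u_\pm$ with
\begin{equation}\label{eq:u}
u_\pm=\pm\varphi+O^*(\eps^{3/2}),\qquad\varphi=O^*(\eps),\qquad u_+-u_-\ge c\eps .
\end{equation}
The first two estimates hold in $C^{k+3}$. In particular $(u_+-u_-)^{-1}=O^*(\eps^{-1})$.

Let $W_\pm=|\nabla(z-u_\pm)|=1+O^*(\eps^2)$ along the two graphs, and let $\nu_\pm=\nabla(z-u_\pm)/W_\pm$ be their upward unit normals. Since $\Sigma$ is minimal and $J\varphi=0$ on $\Omega$, the corresponding mean curvatures satisfy
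\begin{equation}\label{eq:Hpm}
H_\pm=Ju_\pm+O^*(\eps^2)=O^*(\eps^{3/2})\qquad\text{in }C^{k+1}.
\end{equation}
They vanish near $\partial\Omega$.

By \eqref{eq:induced}, the part of $M$ over $\bigcup D_i'$ has area at most $Cn\delta^2\to0$. Also $\area(\Sigma\setminus\Omega)\to0$ and $\|u_\pm\|_{C^1}\to0$. Hence $M_n\to2\Sigma$ as varifolds.

\subsection{The conformal correction}
In the metric $e^{2\rho}g$, a surface with $g$-unit normal $\nu$ and mean curvature $H$ has mean curvature $e^{-\rho}(H+2\nu(\rho))$. So we need a function $\rho$ that vanishes over $\bigcup D_i'$ and satisfies $\nu_\pm(\rho)=-H_\pm/2$ on the two graphs. We take
\begin{equation}\label{eq:rho}
\rho=\zeta(z)\big[\,az+(z-u_+)(z-u_-)\,b\,\big].
\end{equation}
Here $\zeta$ is a fixed cutoff equal to $1$ near $z=0$, and
\begin{gather*}
a=-\frac{H_++H_-}4,\qquad b_\pm=\mp\frac{H_\pm/2+\nu_\pm(az)}{W_\pm\,(u_+-u_-)},\\
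b=b_-+\frac{b_+-b_-}{u_+-u_-}\,(z-u_-).
\end{gather*}
The derivative $\nu_\pm(az)$ is evaluated on the graph of $u_\pm$, so $a$ and $b_\pm$ are functions on $\Omega$. They vanish near $\partial\Omega$. Thus $\rho$ extends by zero to a smooth function on $N$.

On the graph of $u_\pm$ we have $b=b_\pm$, and so
\[
\nu_\pm(\rho)=\nu_\pm(az)\pm(u_+-u_-)W_\pm b_\pm=-H_\pm/2 .
\]
Therefore $M$ is minimal for $e^{2\rho}g$.

It remains to estimate $\rho$. By \eqref{eq:u} and \eqref{eq:Hpm}, we have $a=O^*(\eps^{3/2})$ and
\[
\nu_\pm(az)=\frac{a-u_\pm\langle du_\pm,da\rangle}{W_\pm}=a+O^*(\eps^{7/2}).
\]
Consequently $b_+$ and $b_-$ have the same leading term:
\[
b_\pm=-\frac{H_+-H_-}{4(u_+-u_-)}+O^*(\eps^{5/2}).
\]
It follows that
\begin{equation}\label{eq:ab}
a=O^*(\eps^{3/2}),\qquad b_\pm=O^*(\eps^{1/2}),\qquad\frac{b_+-b_-}{u_+-u_-}=O^*(\eps^{3/2}).
\end{equation}
Hence $\|\rho\|_{C^k(N)}\le C\delta^{-C}\eps^{1/2}\to0$, and Theorem \ref{thm:perturb} is proved.\qed

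\section{Proof of the main theorems}\label{sect:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sect:baire}
We use three standard facts.
\begin{enumerate}
\item[(a)] For a comeager set of metrics in $\Gamma$, called \emph{bumpy}, no closed immersed minimal surface has a nontrivial Jacobi field \cite{Whi91,Whi17}.
\item[(b)] By the implicit function theorem, a nondegenerate embedded minimal surface has a locally unique continuation to all nearby metrics. The continuation is nondegenerate and depends continuously on the metric.
\item[(c)] An embedded minimal surface $M$ stays minimal and becomes nondegenerate after a suitable, arbitrarily small perturbation in $\Gamma$ \cite[Proposition 2.3]{IMN18}. Indeed, multiplying the metric by $\exp(2\sigma\operatorname{dist}(\cdot,M)^2)$ near $M$ adds $4\sigma$ to the Jacobi operator.
\end{enumerate}

Fix a countable base for the weak topology on the $2$-varifolds in $N$. For $O$ in this base and $m\in\mathbb N$, let $\cU(O,m)\subset\Gamma$ be the set of metrics that admit a nondegenerate embedded minimal surface $M$ with $\chi(M)\le-m$ whose varifold lies in $O$. By (b), this set is open, so its boundary is closed and nowhere dense. By (a), the bumpy metrics lying on none of these countably many boundaries form a comeager set.

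Let $g$ be such a metric, and let $\Sigma$ be any two-sided embedded minimal surface of index one in $(N,g)$. Take any $m$ and any $O$ in the base containing $2\Sigma$. Every neighborhood of $g$ in $\Gamma$ contains a $C^k$ ball about $g$ for some $k$. So Theorem \ref{thm:perturb} and (c) show that $g$ lies in the closure of $\cU(O,m)$. Since $g$ is not on the boundary, $g\in\cU(O,m)$. Letting $m\to\infty$ while $O$ shrinks to $2\Sigma$ gives the required sequence.\qed

\subsection{Mean field limit and area}
We return to the setting of Sections \ref{sect:energy}--\ref{sect:glue}. The first lemma is the usual mean field argument; compare \cite{Ser24} and \cite[Section 4]{CS25}.

\begin{lem}\label{lem:meanfield}
We have $\alpha_n/n\to\cI$. Every subsequential limit of $\frac1n\sum_i\delta_{p_i}$ is an equilibrium measure.
\end{lem}

\begin{proof}
Since $\cE(\xi\,dA)=\lambda_1^{-1}\int\xi^2<0$, we have $\cI<0$. Let $\mu$ be a probability measure of finite energy. Choose $n$ points independently with law $\mu$, and give them weights $n^{-1/2}$. The expected value of $\cH$ is then $(n-1)\cE(\mu)+O(\log n)$. Hence $\limsup\alpha_n/n\le\cI$.

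For our minimizers, put $\mu_n=n^{-1/2}\sum\omega_i\delta_{p_i}$, a measure of mass at most one. For each $K>0$,
\[
\iint\min(G,K)\,d\mu_n\,d\mu_n\le(\alpha_n+K+C)/n .
\]
Suppose that $\mu_n\to\mu$ along a subsequence. Letting $n\to\infty$ along it, and then $K\to\infty$, we get
\[
\cI\le\cI\,\mu(\Sigma)^2\le\cE(\mu)\le\liminf\alpha_n/n\le\limsup\alpha_n/n\le\cI .
\]
So $\alpha_n/n\to\cI$, $\mu(\Sigma)=1$ and $\cE(\mu)=\cI$. Finally, by Cauchy--Schwarz, the square of the total variation of $\mu_n-\frac1n\sum\delta_{p_i}$ is at most $\sum(\omega_i-n^{-1/2})^2=2-2\mu_n(\Sigma)\to0$.
\end{proof}

\begin{lem}\label{lem:area}
Let $k\ge5$ and $g_n=e^{2\rho_n}g$, and let $\Sigma_n$ be the $g_n$-minimal continuation of $\Sigma$. Then $\Sigma_n$ is a graph over $\Sigma$ of $C^{k-2}$ norm $O^*(\eps^{3/2})$, and
\[
2\area_{g_n}(\Sigma_n)-\area_{g_n}(M_n)=(\pi+o(1))\sum_i\tau_i^2=(4\pi+o(1))\,e^{4\pi\alpha_n}.
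\]
\end{lem}

\begin{proof}
By \eqref{eq:rho} and \eqref{eq:ab}, $\rho=O^*(\eps^{5/2})$ on $M\cup\Sigma$, and $\partial_z\rho=O^*(\eps^{3/2})$ on $\Sigma$. The implicit function theorem gives the bound on $\Sigma_n$. It follows that $\area_{g_n}(\Sigma_n)$ and $\area_{g_n}(M)$ differ from $\area_g(\Sigma)$ and $\area_g(M)$ by $O^*(\eps^{5/2})$. This is $o(\sum\tau_i^2)$, so we may work in the metric $g$.

Let $\nu$ be the outward normal of the thin region bounded by $M$, and put $\vartheta=\operatorname{sign}(z)\,\nu(z)$. We integrate over $M$ the identity
\[
1=\vartheta+\tfrac12(1-\vartheta^2)+\tfrac12(1-\vartheta)^2 .
\]

\emph{Third term.} Over $\Omega$ we have $1-\vartheta=O^*(\eps^2)$. On $K_v$ we have $\vartheta=|\tanh s|+o(1)$ and $1-\vartheta^2=q|dF|_h^2/W^2=(1+o(1))\sech^2s$. Hence $1-\vartheta=(1+o(1))e^{-|s|}\sech s$ there. By \eqref{eq:induced},
\[
\int_M(1-\vartheta)^2=(2\pi+o(1))\sum\tau_i^2,\qquad\int_M(1-\vartheta)+\int_M(1-\vartheta^2)=O^*(\eps^2).
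\]

\emph{Second term.} Since $\nabla^2z(\partial_z,\cdot)=0$, equation \eqref{eq:divz} gives
\[
\Delta_Mz=\dv\partial_z-\nabla^2z(\nu,\nu)-H\nu(z)=-Vz+O\big(z^2+(1-\vartheta^2)+|H|\big).
\]
We multiply by $z$ and integrate, using $\sup_M|z|=O^*(\eps)$ and \eqref{eq:Hpm}. This yields
\[
\int_M(1-\vartheta^2)=\int_M|\nabla^Mz|^2=\int_MVz^2+O^*(\eps^{5/2}).
\]

\emph{First term.} Let $\Theta=dA_{g_z}/dA_{g_0}=1-\frac12Vz^2+O(|z|^3)$. The field $\partial_z/\Theta$ is divergence free. The $i$th waist $\{s=0\}$ bounds a disk in $\Sigma$ of area $(\pi+o(1))\tau_i^2$. Applying the divergence theorem to the two halves $\{\pm z>0\}$ of the thin region gives
\[
\int_M\vartheta/\Theta=2\area(\Sigma)-(2\pi+o(1))\sum\tau_i^2 .
\]
The left side equals $\int_M\vartheta+\frac12\int_MVz^2+O^*(\eps^3)$.

When we add the three terms, the integrals of $Vz^2$ cancel. We obtain $\area(M)=2\area(\Sigma)-(\pi+o(1))\sum\tau_i^2$, as required.
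\end{proof}

\subsection{Proof of Theorem \ref{thm:asymp} and Corollary \ref{cor:width}}
Item (1) of Theorem \ref{thm:asymp} means that $M_m$ is an $m$-doubling in the following sense.

\begin{definition}\label{def:doubling}
A surface is an \emph{$m$-doubling} of $\Sigma$ with necks at $p_1,\dots,p_n\in\Sigma$ if it consists of two sheets joined by $n$ annuli, such that:
\begin{itemize}
\item each sheet is a normal graph, of $C^1$ norm less than $1/m$, over the complement of $n$ disjoint disks around the $p_i$;
\item after a dilation in normal coordinates at $p_i$, the $i$th annulus is at $C^2$ distance less than $1/m$ from the part $|s|\le m$ of the unit catenoid with axis normal to $\Sigma$.
\end{itemize}
\end{definition}

This condition persists under small smooth changes of the metric, the two surfaces and the points. For fixed $m$ and large $n$, it holds for $M_n$ and $\Sigma$. To see this, cut each neck at $|s|=m$; the sheets then have slope at most $(1+o(1))/\sinh m<1/m$. By Lemma \ref{lem:area}, $\Sigma_n$ is $o(\eps)$-close to $\Sigma$ in $C^2$. So the condition also holds for $M_n$ and $\Sigma_n$ in the metric $g_n$, after the $p_i$ are projected to $\Sigma_n$.

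\begin{proof}[Proof of Theorem \ref{thm:asymp}]
Let $O_1$, $O_2$, $O_3$ range over countable bases for, respectively, the embedded surfaces in $N$ with the smooth topology, the real line, and the probability measures on $N$. Refine the definition of $\cU(O,m)$ by also requiring that $M$ be an $m$-doubling, with necks at some points $p_1,\dots,p_n$, of a nondegenerate minimal surface $\Sigma'\in O_1$, where
\[
\tfrac1n\log\big(2\area(\Sigma')-\area(M)\big)\in O_2,\qquad\tfrac1n\sum_i\delta_{p_i}\in O_3 .
\]
In particular, the argument of the logarithm is required to be positive. By (b), we again obtain countably many open subsets of $\Gamma$. Let $g$ be bumpy and lie on none of their boundaries; such metrics are generic.

Given $\Sigma$, Lemma \ref{lem:meanfield} provides a sequence of values of $n$ along which $\frac1n\sum\delta_{p_i}$ converges to an equilibrium measure $\mu$. Choose $O_1$ so that $\Sigma$ is the only $g$-minimal surface in it. Take any $m$, and any $O\ni2\Sigma$, $O_2\ni4\pi\cI$ and $O_3\ni\mu$.

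For large $k$, and large $n$ in this sequence, Lemmas \ref{lem:meanfield} and \ref{lem:area} show that $(g_n,\Sigma_n,M_n)$ meets all the requirements, except possibly the nondegeneracy of $M_n$. That is arranged by (c). So $g$ lies in the closure of the corresponding open set, and hence in the set itself, necessarily with $\Sigma'=\Sigma$. Now let $m\to\infty$ while $O$, $O_2$ and $O_3$ shrink.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:width}]
For bumpy $g$, the width $\omega_1(N,g)$ is the total area of a disjoint union of two-sided embedded minimal surfaces of total index one \cite{Zho20,MN21}. Apply Theorem \ref{thm:asymp} to the unstable component.
\end{proof}

\end{document}
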